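\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\lds}{\mathrm{lds}}
\newcommand{\Ptab}{\mathsf{P}}
\newcommand{\Qtab}{\mathsf{Q}}

\begin{document}

\title[Local dual equivalence]{Local dual equivalence: Schur positivity\\ with multiplicities and without commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assaf's criterion for Schur positivity requires involutions that commute at a distance and whose local classes are single Schur functions. We weaken both hypotheses. Local classes may be arbitrary covers of the standard graphs, and distant involutions need only preserve local shapes. Imposed on windows of at most $2r+2$ positions, these conditions give symmetry and an explicit positive Schur expansion in $r$ variables, in every degree. Windows of size $r$ do not suffice.
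\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

One way to show that a generating function is Schur positive is to place a graph on the objects it counts and then recognize the components of that graph from local data. Assaf's dual equivalence graphs \cite{Ass15} do this for sums
\[
  f(X) \ = \ \sum_{v \in V} Q_{\sigma(v)}(X)
\]
of fundamental quasisymmetric functions of degree $n$. In the form given in \cite[Theorem~4.2]{Ass15}, the input is a family of involutions $\varphi_2,\ldots,\varphi_{n-1}$ of $V$ subject to two hypotheses. The first is \emph{multiplicity one}: on a window of at most six consecutive positions, the generating function of each class is a single Schur function. The second is \emph{commutation}: $\varphi_i\varphi_j=\varphi_j\varphi_i$ for $|i-j|\geq 3$. The structure theorem \cite[Theorem~3.7]{Ass15} then identifies each component with the graph $\G_\lambda$ on the standard tableaux of some shape $\lambda$, so that $f$ is Schur positive.

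The reduction to six positions is due to Roberts \cite[Theorem~3.17]{Rob14}, who also classified the graphs that map onto a dual equivalence graph. Chmutov \cite{Chm15} verified the axioms for the molecules of type $A$ $W$-graphs, and Brauner, Corteel, Daugherty and Schilling \cite{BCDS25} axiomatized the crystal skeletons, which contain the $\G_\lambda$. In \cite{Ass17}, Assaf relaxes multiplicity one, retains commutation, and in certain cases transforms the resulting graphs into dual equivalence graphs. Each of these approaches ends with a map to a graph on tableaux. Examples of Blasiak \cite{Bla16} and of Blasiak and Fomin \cite{BF17} show that other natural relaxations lose positivity.

Here we weaken both hypotheses. In a \emph{local dual equivalence of order $d$}, each class on a window of at most $d$ positions is only required to \emph{cover} some $\G_\mu$, with any number of sheets. An involution acting outside the window is only required to preserve the shape $\mu$. No commutation relation is imposed. Our main result, Theorem~\ref{thm:main}, says that order $2r+2$ gives
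\[
  f(x_1,\ldots,x_r) \ = \ \sum_{\ell(\lambda)\leq r} t_\lambda \, s_\lambda(x_1,\ldots,x_r),
\]
where $t_\lambda$ counts an explicit set of vertices. The order needed does not depend on $n$. If no vertex has $r$ consecutive descents, the expansion holds in infinitely many variables. For commuting involutions the hypothesis becomes very simple: each local class should have as its generating function a \emph{multiple} of a Schur function.

By the structure theorem, a dual equivalence graph satisfies our hypotheses for every $r$. The new graphs, however, obey no such structure theorem. There are connected ones of arbitrarily large order, with commuting involutions, whose generating function is a sum of two different Schur functions. We therefore do not try to recognize the graph. Instead we run Schensted's row insertion \cite{Sch61} inside it, on a schedule that keeps every inequality needed by the algorithm within sight of a single window.

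The price of the weaker hypotheses is that the windows grow with the number of variables. This cannot be avoided: the least order that forces Schur positivity in $r\geq 3$ variables lies between $r+1$ and $2r+2$. We do not know whether, for commuting involutions, some fixed order works for all $r$.

Section~\ref{sec:preliminaries} collects the facts we use about tableaux and graphs. Section~\ref{sec:local} defines local dual equivalences and proves the main theorem. Section~\ref{sec:commuting} treats commuting involutions, and Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Partitions and tableaux}

Rows of a diagram are numbered from the bottom. We write $\lambda'$ for the conjugate of $\lambda$, $\ell(\lambda)$ for its number of rows, and $\SYT(\lambda)$ for its set of standard tableaux. The cell in row $i$ and column $j$ has content $j-i$, and we compare cells by their contents. In this order the addable cells and the removable cells (\emph{corners}) of a partition alternate, beginning and ending with an addable cell. A \emph{vertical strip} is a skew shape with at most one cell in each row.

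The \emph{signature} of a standard tableau $T$ has $\sigma(T)_i=+$ if $i+1$ has larger content than $i$, and $\sigma(T)_i=-$ otherwise. For $\sigma\in\{\pm\}^{n-1}$, let $Q_\sigma$ be the sum of the monomials $x_{i_1}\cdots x_{i_n}$ with $i_1\leq\cdots\leq i_n$ and $i_h<i_{h+1}$ whenever $\sigma_h=-$. Gessel \cite{Ges84} showed that $s_\lambda=\sum_{T\in\SYT(\lambda)}Q_{\sigma(T)}$.

The elementary dual equivalence $d_i$ fixes $T$ if $i$ lies between $i-1$ and $i+1$ in content order. Otherwise it exchanges the two outer entries among these three. The $d_i$ act transitively on $\SYT(\lambda)$ \cite{Hai92}.

\subsection{Graphs and covers}

\begin{definition}
A \emph{graph of degree $n$} is a finite set $V$ with a map $\sigma:V\to\{\pm\}^{n-1}$ and involutions $\varphi_i$ of $V$, for $1<i<n$, such that
\begin{itemize}
\item $\varphi_i$ fixes $v$ if $\sigma(v)_{i-1}=\sigma(v)_i$, and otherwise changes both of these signs;
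\item $\varphi_i$ preserves $\sigma_h$ for $h<i-2$ and for $h>i+1$.
\end{itemize}
Its \emph{generating function} is $f=\sum_{v\in V}Q_{\sigma(v)}$. The graph is \emph{commuting} if $\varphi_i\varphi_j=\varphi_j\varphi_i$ for $|i-j|\geq3$.
\end{definition}

Thus a graph is a signed, colored graph satisfying axioms 1 and 2 of \cite{Ass15}, and it is commuting if it also satisfies axiom 5. The \emph{standard graph} $\G_\lambda$ is $\SYT(\lambda)$ with the involutions $d_i$. Negating all signs turns $\G_\lambda$ into a copy of $\G_{\lambda'}$.

A \emph{window} is an interval $I=[a,b]\subseteq[n]$ of positions. The signs \emph{inside} $I$ are $\sigma_a,\ldots,\sigma_{b-1}$, and the involutions inside $I$ are the $\varphi_i$ with $a<i<b$. An \emph{$I$-class} is an orbit of the involutions inside $I$. With the signs inside $I$, and after shifting indices, it is a connected graph of degree $|I|$.

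A \emph{morphism} of graphs is a map that preserves signatures and commutes with the involutions. A connected graph \emph{covers} $\G_\lambda$ if it has a morphism to $\G_\lambda$. The next lemma follows \cite[Lemma~3.6 and Proposition~3.9]{Ass15}.

\begin{lemma}
\label{lem:cover}
A connected graph that covers $\G_\lambda$ has generating function $ks_\lambda$ for some $k\geq1$. The shape $\lambda$ and the morphism are unique.
\end{lemma}

\begin{proof}
The involution $\varphi_i$ maps the fiber over $T$ bijectively to the fiber over $d_iT$. Hence all fibers have the same size $k$, and the generating function determines $\lambda$. The tableau whose rows are filled consecutively is the only vertex of $\G_\lambda$ with its signature. Two morphisms therefore agree at some vertex, and so everywhere.
\end{proof}

\subsection{Words and insertion}

All words have distinct letters. The signature of $u$ has $\sigma(u)_i=+$ if and only if $u_i<u_{i+1}$. The Knuth move $K_i$ fixes $u$ if $u_{i-1}u_iu_{i+1}$ is monotone, and otherwise exchanges the largest and smallest of these letters. Let $\Ptab(u)$ and $\Qtab(u)$ be the insertion and recording tableaux of $u$, and $\sh(u)$ their shape. Let $\lis(u)$ and $\lds(u)$ be the lengths of the longest increasing and decreasing subsequences. We use the following classical facts; see \cite{Sch61}, \cite{Hai92} and \cite[Chapter~7 and Appendix~1]{Sta99}.

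\begin{itemize}
\item[(F1)] The shape $\sh(u)$ has $\lis(u)$ columns and $\lds(u)$ rows. For a permutation, $\Qtab(u)=\Ptab(u^{-1})$. The row and column reading words of a tableau $T$ have insertion tableau $T$.
\item[(F2)] Knuth moves preserve $\Ptab$. A Knuth class of shape $\lambda$, with the involutions $K_i$, is a graph, and $\Qtab$ is an isomorphism from it to $\G_\lambda$.
\item[(F3)] For a window $I$, the recording tableau of the factor $u|_I$ is obtained by restricting $\Qtab(u)$ to the entries in $I$, rectifying by jeu de taquin, and renumbering from $1$.
\item[(F4)] Let $R$ be increasing of length $p\geq1$, and let $x$ be smaller than its last letter. Applying $K_p,K_{p-1},\ldots,K_2$ in turn changes $Rx$ into $yR'$, where $y$ is the least letter of $R$ exceeding $x$, and $R'$ is $R$ with $y$ replaced by $x$. This is a bijection from the words of signature $+^{p-1}-$ to the words of signature $-+^{p-1}$.
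\end{itemize}

For increasing words $A$ and $B$ we also have
\begin{equation}
\label{eqn:tworow}
  \lis(AB)=|B| \iff |A|\leq|B| \mbox{ and } A_t>B_t \mbox{ for all } t\leq|A|.
\end{equation}
Indeed, the right side says that $AB$ is the row word of a tableau with first row $B$. If instead $A_t<B_t$, then $A_1\cdots A_tB_t\cdots B_{|B|}$ is increasing.

\section{Local dual equivalence}
\label{sec:local}

\subsection{The axioms}

\begin{definition}
\label{def:local}
A graph is a \emph{local dual equivalence of order $d$} if the following hold for every window $I$ with $|I|\leq d$.
\begin{itemize}
\item[(L1)] The $I$-class of each vertex $v$ covers a standard graph. We denote its shape by $\sh_I(v)$.
\item[(L2)] If $I$ is disjoint from $\{i-1,i,i+1\}$, then $\sh_I(\varphi_iv)=\sh_I(v)$ for all $v$.
\end{itemize}
\end{definition}

In a commuting graph (L2) follows from (L1), because such a $\varphi_i$ maps each $I$-class isomorphically onto an $I$-class. By (F2), each $\G_\lambda$ is a local dual equivalence of every order. The same is then true of every dual equivalence graph, since its components are standard \cite[Theorem~3.7]{Ass15}.

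\begin{definition}
Let $\lambda$ be a partition of $n$ with column lengths $c_1\geq\cdots\geq c_m$. Cut $[n]$ into windows $C_m,\ldots,C_1$, from left to right, with $|C_j|=c_j$. A vertex $v$ of a local dual equivalence of order at least $2c_1$ is \emph{$\lambda$-tabular} if all of its signs inside each $C_j$ are $-$, and $\sh_{C_{j+1}\cup C_j}(v)$ has exactly $c_j$ rows for each $j<m$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $r\geq1$, and let $\G$ be a local dual equivalence of order $2r+2$, of any degree $n$, with generating function $f$. Let $t_\lambda$ be the number of its $\lambda$-tabular vertices. Then
\begin{equation}
\label{eqn:main}
  f(x_1,\ldots,x_r) \ = \sum_{|\lambda|=n,\ \ell(\lambda)\leq r} t_\lambda\, s_\lambda(x_1,\ldots,x_r).
\end{equation}
In particular, this polynomial is symmetric and Schur positive. If no signature in $\G$ has $r$ consecutive minus signs, then $f=\sum_{\ell(\lambda)\leq r}t_\lambda s_\lambda$ in infinitely many variables.
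\end{theorem}

The proof occupies Section~\ref{sec:insertion}. The theorem applies to each component separately, so a statistic that is constant on components can be carried along. Negating all signs conjugates all shapes, which gives the following.

\begin{corollary}
Suppose that a local dual equivalence of order $d$ has a symmetric generating function. Then the coefficient of $s_\lambda$ in that function is nonnegative whenever $2\min(\lambda_1,\ell(\lambda))+2\leq d$.
\end{corollary}

\subsection{Insertion in a local dual equivalence}
\label{sec:insertion}

To use row insertion in its usual form, we work in the graph $\HH$ obtained from $\G$ by negating all signs. It is again a local dual equivalence of order $2r+2$. For a window $I$ of size at most $2r+2$, let $\lis_v(I)$ and $\lds_v(I)$ be the numbers of columns and rows of $\sh_I(v)$. Both are $0$ if $I$ is empty. Note that $\sh_{[h,h+1]}(v)$ records the sign $\sigma(v)_h$.

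Inside one window we may compute with words.

\begin{lemma}
\label{lem:word}
Let $v$ be a vertex and $U$ a window with $|U|\leq2r+2$. There is a word $u$, with positions indexed by $U$, such that
\[
  \sh_I(\varphi_{i_1}\cdots\varphi_{i_t}v) \ = \ \sh\bigl((K_{i_1}\cdots K_{i_t}u)|_I\bigr)
\]
for every window $I\subseteq U$ and all involutions $\varphi_{i_1},\ldots,\varphi_{i_t}$ inside $U$.
\end{lemma}

\begin{proof}
By (L1) and (F2), the $U$-class of $v$ has a morphism to a Knuth class. Let $u$ be the image of $v$. Following this morphism by restriction to $I$ gives a morphism from the $I$-class of $\varphi_{i_1}\cdots\varphi_{i_t}v$ to the Knuth class of $(K_{i_1}\cdots K_{i_t}u)|_I$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

Consider inserting a decreasing sequence of letters into a tableau. Ordinarily each letter finishes its bumping path before the next one starts. We let the letters follow closely behind one another instead, with one or two of them waiting between consecutive rows. We now describe the intermediate states.

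Fix $k\leq n$, and fix a set $Z$ of vertices defined by prescribing some of the signs $\sigma_h$ with $h>k$. A \emph{configuration} is a pair $(\rho,w)$ in which
\begin{itemize}
\item $\rho$ is a partition with $\rho_1\leq r$;
\item $w=(w_0,w_1,\ldots)$ is a sequence of nonnegative integers, with $w_j\leq2$ for $j\geq1$, whose support is empty or an interval;
\item $|\rho|+|w|=k$, where $|w|=\sum_jw_j$.
\end{itemize}
We write $e_j$ for the $j$th unit sequence. If $w\neq0$, its \emph{front} is the largest $q$ with $w_q>0$. A configuration cuts $[k]$ into possibly empty windows, which from left to right are
\[
  \ldots,\ R_3,\ W_2,\ R_2,\ W_1,\ R_1,\ W_0, \qquad |R_j|=\rho_j,\quad |W_j|=w_j .
\]

\begin{definition}
Let $X(\rho,w)$ be the set of $v\in Z$ satisfying the following conditions for all $j\geq1$.
\begin{itemize}
\item[(A)] The signs inside $R_1,R_2,\ldots$ are $+$, and those inside $W_0,W_1,\ldots$ are $-$.
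\item[(B$_j$)] $\lis_v(R_{j+1}\cup W_j\cup R_j)=\rho_j$.
\item[(C$_j$)] If $w_j>0$ and $w_{j-1}>0$, then $\lds_v(I)=3$, where $I$ runs from the last position of $W_j$ to the first position of $W_{j-1}$.
\end{itemize}
When $w_{j-1}>0$, let $X_j^-(\rho,w)$ be the set of $v\in X(\rho,w)$ for which $R_j$ is nonempty and the sign between $R_j$ and $W_{j-1}$ is $-$. Let $X_j^+(\rho,w)$ be the rest of $X(\rho,w)$.
\end{definition}

The windows in (B$_j$) and (C$_j$) have size at most $2r+2$. In $X_j^-$ the letter arriving at row $j$ is about to bump another, and in $X_j^+$ it is about to stop. The next two lemmas treat these cases.

\begin{lemma}
\label{lem:bump}
Let $j\geq1$, and suppose that $(\rho,w)$ and $(\rho,w')$ are configurations with $w'=w-e_{j-1}+e_j$. Let $S$ consist of $R_j$ and the first position of $W_{j-1}$, in the cutting given by $(\rho,w)$. Then there is a bijection
\[
  X_j^-(\rho,w)\longrightarrow X(\rho,w')
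\]
that preserves the signs inside every window disjoint from $S$. If $w_j>0$, then $X_j^-(\rho,w)=X(\rho,w)$.
\end{lemma}

\begin{proof}
If $w_j>0$, then by Lemma~\ref{lem:word} the window in (C$_j$) is represented by a word $zRx$ with $R$ increasing and $\lds(zRx)=3$. Some letter of $R$ then exceeds $x$, and so the last one does. This proves the final assertion.

If $\rho_j=0$, then $X_j^-(\rho,w)$ is empty by definition and $X(\rho,w')$ is empty by (B$_j$). Assume $p=\rho_j\geq1$. Write $S=[a,b]$ and set
\[
  \psi=\varphi_{a+1}\varphi_{a+2}\cdots\varphi_{b-1}.
\]
By (F4) and Lemma~\ref{lem:word}, $\psi$ maps the vertices with signs $+^{p-1}-$ inside $S$ bijectively to those with signs $-+^{p-1}$. Vertices of $X_j^-(\rho,w)$ are of the first kind. Vertices of $X(\rho,w')$ are of the second kind, since (A) gives the plus signs and (B$_j$) forbids $+^p$. It therefore suffices to take $v$ of the first kind and show that $v\in X(\rho,w)$ if and only if $\psi v\in X(\rho,w')$.

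We first dispose of (C$_{j\pm1}$). If $w_j=0$, then $w_{j+1}=0$ because the support of $w$ is an interval, so (C$_{j+1}$) is vacuous for both configurations. If $w_j>0$, it is the same condition for both, and any window it involves lies to the left of $S$. Now let $j\geq2$. If $w_{j-2}=0$, then (C$_{j-1}$) is vacuous for both. If $w_{j-2}>0$, then $w'_{j-1}>0$ because the support of $w'$ is an interval. In that case (C$_{j-1}$) is the same condition for both, on a window to the right of $S$.

The two sets thus impose the same conditions on windows disjoint from $S$, including the conditions defining $Z$. By (L2), $\psi$ preserves these. Apart from the signs inside $S$, the remaining conditions fall into the four pairs below. Each pair lives in one window that contains $S$ and has size at most $2r+2$. We represent $v$ there by a word as in Lemma~\ref{lem:word}, so that $\psi$ changes a factor $Rx$ into the Knuth equivalent factor $yR'$.

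\emph{Condition} (B$_j$). The window has size $\rho_{j+1}+w'_j+\rho_j$. Let $A$ be the word on $R_{j+1}\cup W_j$. We must show that $\lis(AR)=p$ if and only if $\lis(AyR')=p$. We have
\[
  p\leq\lis(AR)\leq\lis(ARx)=\lis(AyR'),
\]
which gives one implication. Conversely, let $\lis(AR)=p$. The letters of $R$ do not bump one another, so they form the whole first row of $\Ptab(AR)$. Inserting $x$ bumps one of them, and hence $\lis(ARx)=p$.

\emph{Condition} (B$_{j-1}$), \emph{when $j\geq2$}. The window has size $\rho_j+w_{j-1}+\rho_{j-1}$. Let $B$ be the part of its word that follows $S$. The first letter of $R'$ is smaller than $y$, so it can replace $y$ in any increasing subsequence of $yR'B$. Hence $\lis(RxB)=\lis(yR'B)=\lis(R'B)$, and the two versions of the condition agree.

\emph{The letter $z$ preceding $S$, when $w_j>0$}. For $v$, condition (C$_j$) asks that $\lds(zRx)=3$. For $\psi v$, condition (A) asks that $z>y$. Both are equivalent to $\lds(zyR')=3$.

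\emph{The letter $x'$ following $S$, when $w_{j-1}\geq2$}. For $v$, condition (A) asks that $x>x'$. For $\psi v$, condition (C$_j$) asks that $\lds(yR'x')=3$. Both are equivalent to $\lds(Rxx')=3$.
\end{proof}

\begin{lemma}
\label{lem:stop}
Let $(\rho,w)$ be a configuration with front $q$, and suppose that $w_q\geq2$ or $|w|=1$. Let $\rho^+$ be obtained by adding $1$ to $\rho_{q+1}$. If $\rho^+$ is not a partition, then $X_{q+1}^+(\rho,w)$ is empty. If it is a partition with $\rho^+_1\leq r$, then
\[
  X_{q+1}^+(\rho,w)=
  \begin{cases}
    X(\rho^+,0) & \mbox{if } |w|=1,\\
    X_{q+1}^-(\rho^+,w-e_q) & \mbox{if } w_q\geq2 .
  \end{cases}
\]
\end{lemma}

\begin{proof}
For a vertex of $X_{q+1}^+(\rho,w)$, the window $R_{q+1}$ and the first position of $W_q$ together form an increasing run. If $\rho^+$ is not a partition, then $q\geq1$ and this run has length $\rho_q+1$, contrary to (B$_q$).

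Otherwise, transfer that position from $W_q$ to $R_{q+1}$. The sign conditions on the two sides are identical. So are the conditions (C$_j$), by the hypothesis on $w$, and the conditions (B$_j$) with $j\neq q+1$. Since $W_{q+1}$ is empty, the two versions of (B$_{q+1}$) read $\lis(AR)=|R|$ and $\lis(ARx)=|Rx|$. Here $A$ and $Rx$ are increasing and $|A|=\rho_{q+2}\leq|R|$. They are equivalent by \eqref{eqn:tworow}.
\end{proof}

These two lemmas give a Pieri rule.

\begin{proposition}
\label{prop:pieri}
Let $(\rho,w)$ be a configuration with front $q$. If $q=0$ and $\rho_1=r$, assume that no signature in $\HH$ has $r$ consecutive plus signs. Then
\[
  |X(\rho,w)| \ = \ \sum_\mu |X(\mu,0)|,
\]
summed over the partitions $\mu$ of $k$ with $\mu_1\leq r$ such that $\mu/\rho$ is a vertical strip lying in rows $q+1,q+2,\ldots$.
\end{proposition}

\begin{proof}
We begin by showing how to close up the letters behind the front. Suppose that $w_q=1$ and $|w|\geq2$. Let $h<q$ be the largest index with $w_h\geq2$, or the least index in the support if there is none. Move one unit of $w$ from index $h$ to $h+1$, then from $h+1$ to $h+2$, and so on up to $q$. Every intermediate pair is a configuration, and every move goes to an index already in the support. Lemma~\ref{lem:bump} thus gives a bijection $X(\rho,w)\to X(\rho,\tilde w)$, where $\tilde w$ has front $q$ and $\tilde w_q=2$. All the windows $S$ involved lie to the right of the first position of $W_q$. The bijection therefore respects the subsets $X^{\pm}_{q+1}$.

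Hence, in counting $X_{q+1}^\pm(\rho,w)$, we may assume that $w_q\geq2$ or $|w|=1$. Then $(\rho,w-e_q+e_{q+1})$ is a configuration, and Lemma~\ref{lem:bump} applies once more. We conclude that, for every configuration with front $q$,
\begin{equation}
\label{eqn:advance}
  |X_{q+1}^-(\rho,w)|=|X(\rho,w^*)| \quad\mbox{for some configuration $(\rho,w^*)$ with front $q+1$.}
\end{equation}

We now use induction on $|w|$ and, for fixed $|w|$ and $\rho$, downward induction on $q$. If $q>\ell(\rho)$, then $X(\rho,w)$ is empty by (B$_q$), and the sum is empty as well. In general, \eqref{eqn:advance} and induction show that $|X_{q+1}^-(\rho,w)|$ is the sum of the terms in which $\mu/\rho$ misses row $q+1$.

It remains to show that $|X_{q+1}^+(\rho,w)|$ is the sum of the terms in which $\mu/\rho$ meets row $q+1$. We may assume the hypothesis of Lemma~\ref{lem:stop}. If $\rho^+$ is not a partition, both quantities vanish. If $\rho_1^+>r$, then $q=0$ and $\rho_1=r$, and both vanish by our assumption on signatures. Otherwise the terms in question are those for which $\mu/\rho^+$ is a vertical strip in rows $q+2,q+3,\ldots$. For $|w|=1$ there is the single term $|X(\rho^+,0)|$, as Lemma~\ref{lem:stop} requires. For $w_q\geq2$ their sum is $|X_{q+1}^-(\rho^+,w-e_q)|$, by \eqref{eqn:advance} and induction on $|w|$, and again Lemma~\ref{lem:stop} applies.
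\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides are quasisymmetric, so it is enough to compare the coefficients of $x_1^{\alpha_1}\cdots x_m^{\alpha_m}$ for a composition $\alpha$ of $n$ into positive parts. For \eqref{eqn:main} we have $m\leq r$. For the last assertion $m$ is arbitrary, and no signature in $\HH$ has $r$ consecutive plus signs.

Cut $[n]$ into blocks of sizes $\alpha_1,\ldots,\alpha_m$, and put $k_i=\alpha_1+\cdots+\alpha_i$. For a partition $\rho$ of $k_i$ with $\rho_1\leq r$, let $Y_i(\rho)$ be the set of vertices of $\HH$ that satisfy the conditions (A) and (B$_j$) of the configuration $(\rho,0)$ on $[k_i]$, and that have only minus signs inside blocks $i+1,\ldots,m$. The coefficient we want in $f$ is $|Y_0(\varnothing)|$. At the other end, $Y_m(\lambda')$ is the set of $\lambda$-tabular vertices of $\G$.

For $i<m$, take $k=k_{i+1}$ and let $Z$ prescribe minus signs inside blocks $i+2,\ldots,m$. Then $Y_i(\rho)=X(\rho,\alpha_{i+1}e_0)$ and $Y_{i+1}(\mu)=X(\mu,0)$. Proposition~\ref{prop:pieri} gives
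\[
  |Y_i(\rho)|=\sum_\mu|Y_{i+1}(\mu)|,
\]
where $\mu_1\leq r$ and $\mu/\rho$ is a vertical strip of size $\alpha_{i+1}$. The shapes $\rho$ reached from $\varnothing$ in $i$ such steps have $\rho_1\leq i<m$, so the hypothesis of the proposition holds in both cases.

Iterating, we find $|Y_0(\varnothing)|=\sum_{\ell(\lambda)\leq r}t_\lambda N_{\lambda,\alpha}$, where $N_{\lambda,\alpha}$ is the number of ways to build $\lambda'$ from vertical strips of sizes $\alpha_1,\ldots,\alpha_m$. This is the number of semistandard tableaux of shape $\lambda$ and weight $\alpha$, which is the coefficient of $x_1^{\alpha_1}\cdots x_m^{\alpha_m}$ in $s_\lambda$.
\end{proof}

\section{Commuting involutions}
\label{sec:commuting}

\subsection{A characterization by generating functions}

For a commuting graph, condition (L1) can be tested without constructing any morphism.

\begin{theorem}
\label{thm:multiple}
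A commuting graph is a local dual equivalence of order $d$ if and only if, for every window $I$ with $|I|\leq d$, the generating function of each $I$-class is a multiple of a Schur function.
\end{theorem}

Together with Theorem~\ref{thm:main}, this gives the following version of \cite[Corollary~4.4]{Ass15} with multiplicities.

\begin{corollary}
\label{cor:multiple}
Suppose that, in a commuting graph, each class on at most $2r+2$ positions has a multiple of a Schur function as its generating function. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

We need a lemma on linear independence. For a partition $\nu$ and an addable cell $x$, let $g_{\nu,x}$ be the sum of $Q_{\sigma(T)}$ over the $T\in\SYT(\nu+x)$ whose largest entry is in $x$.

\begin{lemma}
\label{lem:independent}
For each $k\geq0$, the functions $g_{\nu,x}$ with $|\nu|=k$ are linearly independent.
\end{lemma}

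\begin{proof}
This is clear for $k=0$. Let $k\geq1$ and suppose $\sum a_{\nu,x}g_{\nu,x}=0$. Keep only the $Q_\sigma$ whose last sign is $+$, and delete that sign. This gives
\[
  \sum_\nu\ \sum_{c\ \mathrm{a\ corner\ of}\ \nu}\Bigl(\sum_{x>c}a_{\nu,x}\Bigr)g_{\nu-c,\,c}=0 .
\]
By induction, each sum $\sum_{x>c}a_{\nu,x}$ vanishes. The last sign $-$ shows likewise that each $\sum_{x<c}a_{\nu,x}$ vanishes. Since corners and addable cells alternate, all $a_{\nu,x}$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
One direction is Lemma~\ref{lem:cover}. For the other it suffices to prove (L1), which we do by induction on $m=|I|$. For $m\leq3$ it follows from the definition of a graph. Let $4\leq m\leq d$, shift indices so that $I=[m]$, and let $\C$ be an $I$-class with generating function $ks_\lambda$. By induction each $[m-1]$-class in $\C$ covers a standard graph. Let $L(v)$ be the image of $v$, a tableau of size $m-1$.

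Let $N(S,\epsilon)$ be the number of $v\in\C$ with $L(v)=S$ and $\sigma(v)_{m-1}=\epsilon$. The involutions $\varphi_2,\ldots,\varphi_{m-3}$ preserve $\sigma_{m-1}$. Hence $N(S,\epsilon)$ depends only on $\epsilon$, the shape of $S$, and the cell containing $m-1$. By Lemma~\ref{lem:independent}, these numbers are determined by the generating function of $\C$, so they are the same as for $k$ copies of $\G_\lambda$. It follows that the shape of every $L(v)$ is contained in $\lambda$, and that the tableau $T(v)\in\SYT(\lambda)$ extending $L(v)$ has signature $\sigma(v)$. By construction, $T(\varphi_iv)=d_iT(v)$ for $i\leq m-2$.

It remains to show that $T(u)=d_{m-1}T(v)$ when $u=\varphi_{m-1}v\neq v$. Since the graph is commuting, $\varphi_{m-1}$ is an isomorphism between the $[m-3]$-classes of $v$ and $u$. By Lemma~\ref{lem:cover}, $T(v)$ and $T(u)$ have the same restriction to $[m-3]$, of shape $\nu$ say. Thus $T(u)$ and $d_{m-1}T(v)$ can differ only in how they fill the three cells of $\lambda/\nu$, and these two fillings have the same signature, either $+-$ or $-+$.

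If two of the three cells are adjacent, there are at most three standard fillings. The move $d_{m-1}$ matches those of signature $+-$ with those of signature $-+$. So there is only one of each, and we are done.

Otherwise the cells are three addable cells $a<b<c$ of $\nu$. We record a tableau by listing the cells of its last few entries, in increasing order of the entries. Up to exchanging $u$ and $v$, there are two ways for the claim to fail:
\[
  T(v)=(b,a,c),\ T(u)=(a,c,b), \qquad\mbox{or}\qquad T(v)=(b,c,a),\ T(u)=(c,a,b).
\]
Choose a corner $e$ of $\nu$, between $a$ and $b$ in the first case and between $b$ and $c$ in the second. The involutions $\varphi_2,\ldots,\varphi_{m-4}$ commute with $\varphi_{m-1}$. As in the proof of \cite[Theorem~3.13]{Ass15}, we apply them to $u$ and $v$ together, and so may assume that $m-3$ lies in $e$.

In the first case, $T(\varphi_{m-2}v)=(e,a,b,c)$ and $T(u)=(e,a,c,b)$. The $[m-3,m]$-class of $v$ then contains the signatures $-++$ and $-+-$. In the second case, $T(\varphi_{m-2}v)=(e,c,b,a)$ and $T(u)=(e,c,a,b)$, and this class contains $+--$ and $+-+$. Neither pair occurs in a single Schur function of degree $4$, a contradiction.
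\end{proof}

\subsection{Components with two shapes}

Musiker's double cover of $\G_{(3,2,1)}$ \cite[Appendix~B]{Ass15} satisfies the hypothesis of Corollary~\ref{cor:multiple}. One might expect that every connected example covers a standard graph, at least when the order is large. This is false for every order. The construction exchanges two edges, an operation used in \cite{Ass17} to separate components.

\begin{proposition}
\label{prop:mixed}
For each $m\geq3$ there is a connected commuting graph of degree $2m$ that is a local dual equivalence of order $2m-1$ and has generating function $s_{(m,m)}+s_{(m+1,m-1)}$.
\end{proposition}

\begin{proof}
Record a two-row tableau by listing the rows of $1,\ldots,2m$. In $\G_{(m,m)}\sqcup\G_{(m+1,m-1)}$ consider
\[
  T_1=1^m2^m,\quad T_2=1^{m-1}2\,1\,2^{m-1},\quad U_1=1^m2^{m-1}1,\quad U_2=1^{m-1}2\,1\,2^{m-2}1 .
\]
Both $d_m$ and $d_{m+1}$ exchange $T_1$ with $T_2$ and $U_1$ with $U_2$. Change $d_m$ so that it exchanges $T_1$ with $U_2$ and $U_1$ with $T_2$, and leave everything else alone.

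The tableaux $T_1,U_1$ have their only minus sign at $m$, and $T_2,U_2$ have theirs at $m-1$ and $m+1$. So the result is a graph. It is commuting because $d_j$ fixes all four tableaux for $|j-m|\geq3$. It is connected because $d_{m+1}$ still joins $T_1$ to $T_2$ and $U_1$ to $U_2$.

Let $I$ be $[1,2m-1]$ or $[2,2m]$. Restricting to $I$ and rectifying gives the same result for $T_i$ as for $U_i$. This is clear for the first window. For the second, the slide runs along the first row and ends by moving $2m$ to column $m$ of that row. By (F3), the same equality holds for every proper window. For each of these, restriction followed by rectification was a morphism on classes before the change, and so it remains one afterwards. This proves (L1), and (L2) follows.
\end{proof}

\section{The size of the windows}
\label{sec:lower}

We now show that the order in Theorem~\ref{thm:main} is within a factor of $2$ of the best possible.

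\begin{theorem}
\label{thm:lower}
For $3\leq r\leq s$, there is a local dual equivalence of order $r$ and degree $rs$ whose generating function is symmetric and contains $s_{(s^r)}$ with coefficient $-1$. Hence the least order that guarantees Schur positivity in $r$ variables is at least $r+1$ and at most $2r+2$.
\end{theorem}

For a standard tableau $T$ and a window $I$, let $T_I$ be the rectified restriction in (F3). The point is that small windows never reveal that a tableau is rectangular.

\begin{lemma}
\label{lem:twin}
For each $T\in\SYT((s^r))$ there is a standard tableau $T^*$ of size $rs$ and of a different shape such that $T^*_I=T_I$ for every window $I$ with $|I|\leq r$.
\end{lemma}

\begin{proof}
Write $T(i,j)$ for the entry in row $i$ and column $j$. Some two adjacent cells have entries that differ by at least $r$. This is a case of the bandwidth bound for grids \cite{Chv75}, and it has a short proof here. Look only at the $r\times r$ square at the origin. By symmetry, suppose $k=T(1,r)<T(r,1)$. Each column of the square contains an entry at most $k$ directly below an entry greater than $k$. The $r$ lower entries are distinct, so one of them is at most $k-r+1$.

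Suppose the two cells are $(i,j)$ and $(i,j+1)$. Let $z$ be the row reading word of $T$, and let $z^*$ be obtained by exchanging these two neighboring letters. Then $z^*$ has the decreasing subsequence
\[
  T(r,j+1),\ldots,T(i,j+1),\ T(i,j),\ldots,T(1,j)
\]
of length $r+1$. If the cells are $(i,j)$ and $(i+1,j)$, use the column reading word instead. Then $z^*$ has the increasing subsequence
\[
  T(i,1),\ldots,T(i,j),\ T(i+1,j),\ldots,T(i+1,s)
\]
of length $s+1$. In both cases $T^*=\Ptab(z^*)$ does not have shape $(s^r)$.

The inverses of $z$ and $z^*$ have recording tableaux $T$ and $T^*$. They differ by exchanging two consecutive values whose positions are at least $r$ apart. Their letters are therefore in the same relative order on every window of size at most $r$, and (F3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda=(s^r)$ and $N=|\SYT(\lambda)|$. Let $\mathcal K$ be the disjoint union of $N$ copies of $\G_\mu$ for each partition $\mu\neq\lambda$ of $rs$. For each $T\in\SYT(\lambda)$ choose a copy of $T^*$ in $\mathcal K$, using different vertices for different $T$. Delete the chosen vertices, and call the remaining set $V$. Since $T^*$ and $T$ have the same signature,
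\[
  \sum_{v\in V}Q_{\sigma(v)} \ = \ N\sum_{\mu\neq\lambda}s_\mu \ - \ s_\lambda .
\]

We must define involutions on $V$. Fix $1<i<rs$. The \emph{profile} of a tableau $T$ is the list of the tableaux $T_I$, for the windows of size at most $r$ that contain $\{i-1,i,i+1\}$ or are disjoint from it. By (F2) and (F3), if $T$ has profile $\pi$, then $d_iT$ has a profile $\bar\pi$ that depends only on $\pi$. It is found by applying the corresponding elementary move to the entries of the first kind and leaving the others unchanged. Since $r\geq3$, we have $\bar\pi=\pi$ exactly when $\sigma(T)_{i-1}=\sigma(T)_i$.

The profiles $\pi$ and $\bar\pi$ occur equally often in $\mathcal K$, and also in $\G_\lambda$. By Lemma~\ref{lem:twin}, they occur equally often in $V$. Let $\varphi_i$ fix the vertices with $\bar\pi=\pi$. For each pair $\pi\neq\bar\pi$, let it match the vertices of profile $\pi$ with those of profile $\bar\pi$ in any way.

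Profiles record the signs $\sigma_{i-1}$ and $\sigma_i$, and the signs $\sigma_h$ with $h<i-2$ or $h>i+1$. So $V$ with these involutions is a graph. For $|I|\leq r$, the map $v\mapsto v_I$ is a morphism on each $I$-class, which gives (L1). This map is unchanged by $\varphi_i$ when $I$ is disjoint from $\{i-1,i,i+1\}$, which gives (L2).
\end{proof}

The involutions just constructed need not commute. Thus Theorem~\ref{thm:lower} does not decide whether the windows in Corollary~\ref{cor:multiple} must grow, and we leave this open.

\begin{question}
Is there a constant $d$ such that every commuting local dual equivalence of order $d$ has a Schur positive generating function?
\end{question}

By Corollary~\ref{cor:multiple}, a negative Schur coefficient in such a graph could occur only at a shape with more than $(d-2)/2$ rows and more than $(d-2)/2$ columns. By Proposition~\ref{prop:mixed}, a positive answer cannot come from mapping each component to a standard graph.

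\end{document}
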